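\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{6pt}{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
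\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\odd}{\mathrm{M}_C(2,\cL)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}

\title[Graph potentials and rational curves]{Graph potentials and rational curves on moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Belmans, Galkin and
Mukhopadhyay that every odd graph potential of genus $g$ is a mirror partner of
the moduli space of rank 2 bundles with fixed odd determinant on a curve of
genus $g$.

The descendant condition in the quantum period is cut out by explicit equations,
namely power sums of the points where a rational curve meets a hyperplane. On a
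terminal toric Fano variety these equations are solved by roots of unity, and the
solutions correspond to the terms in the classical period. They are transversal,
so they persist in any smoothing. We apply this to Manon's toric degeneration.
No Lagrangian tori, holomorphic disks or open--closed comparison are needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\geq 2$, and let $\cL$ be
a line bundle of odd degree on it. The moduli space $\odd$ of stable rank~2
bundles with determinant $\cL$ is a smooth Fano variety of dimension $3g-3$.
Belmans, Galkin and Mukhopadhyay \cite{BGM-sympl} used Floer theory to show that
its quantum period is computed by the graph potentials of \cite{BGM-tqft}. The
purpose of this article is to prove their theorem by writing down the rational
curves that are being counted.

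\paragraph{Graph potentials}
Let $\gamma=(V,E)$ be a connected trivalent graph of genus (first Betti number)
$g$, with loops and multiple edges allowed. A \emph{coloring} is a function
$c\colon V\to\{0,1\}$, and $v$ is \emph{colored} if $c(v)=1$. Take a variable
$x_e$ for each edge. If $e_1,e_2,e_3$ are the edges at $v$, a loop being listed
twice, put
\begin{equation}
  \label{equation:potential}
  W_v:=\sum_{\substack{\epsilon\in\{\pm1\}^3\\
  \epsilon_1\epsilon_2\epsilon_3=(-1)^{c(v)}}}
  x_{e_1}^{\epsilon_1}x_{e_2}^{\epsilon_2}x_{e_3}^{\epsilon_3},
  \qquad
  W_{\gamma,c}:=\sum_{v\in V}W_v .
\end{equation}
The Laurent polynomial $W_{\gamma,c}$ is the \emph{graph potential}.

\paragraph{Periods and mirror partners}
The \emph{classical period} of a Laurent polynomial $W$ is the sequence of
constant terms $[W^d]_0$. The \emph{quantum period} of a smooth Fano variety $X$
is the sequence given by $p_0(X)=1$, $p_1(X)=0$ and
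\begin{equation}
  p_d(X):=\sum_{-K_X\cdot\beta=d}\
  \int_{[\Mbar_{0,1}(X,\beta)]^{\mathrm{vir}}}\ev^*[\mathrm{pt}]\cup\psi^{d-2}
  \qquad(d\geq2).
\end{equation}
Here $\psi$ is the first Chern class of the cotangent line $\bL$ at the marked
point. One calls $W$ a \emph{mirror partner} of $X$ if $d!\,p_d(X)=[W^d]_0$ for
all $d\geq0$. The following is the main result of \cite{BGM-sympl}.

\begin{alphatheorem}[Belmans--Galkin--Mukhopadhyay]
  \label{theorem:main}
  For every curve $C$ of genus $g\geq2$, and every trivalent graph $(\gamma,c)$
  of genus $g$ with an odd number of colored vertices, $W_{\gamma,c}$ is a mirror
  partner of $\odd$.
\end{alphatheorem}

\paragraph{Terminal toric degenerations}
We deduce this from a general statement. Let $N$ be a lattice with dual $M$. A
lattice polytope $\Delta\subset N_\bR$ is \emph{terminal} if the origin is an
interior point and all its other lattice points are vertices. Let $S$ be the set
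of vertices of such a polytope, and put
\begin{equation}
  W_\Delta:=\sum_{s\in S}x^s,
  \qquad
  P:=\{a\in M_\bR\mid\langle a,s\rangle\geq-1\text{ for all }s\in S\}.
\end{equation}
Fix a sufficiently divisible $m\geq1$, so that $mP$ is a lattice polytope and the
algebra $\bigoplus_{k\geq0}\bC[kmP\cap M]$ is generated in degree one. Its
$\Proj$ is a toric Fano variety $X_\Delta\subseteq\bP^r$, embedded by
$-mK_{X_\Delta}$, whose rays are generated by the elements of $S$. We write
$\Hilb$ for the Hilbert scheme of subschemes of $\bP^r$ with the Hilbert
polynomial of $X_\Delta$.

\begin{alphatheorem}
  \label{theorem:terminal}
  Let $\Delta$ be terminal and let $d\geq2$. There is a Zariski open neighborhood
  $U$ of $[X_\Delta]$ in $\Hilb$ such that
  \[
    d!\,p_d(X)=[W_\Delta^d]_0
  \]
  for every smooth variety $X$ in $U$ with $\cO_X(1)\cong\cO_X(-mK_X)$.
\end{alphatheorem}

The idea is as follows. A pointed rational curve meets a hyperplane in finitely
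many points, and the $k$th power sum of their positions on the curve is a section
of $\bL^{\otimes k}$. These sections, for $2\leq k\leq d-1$, cut out the class
$(d-1)!\,\psi^{d-2}$. On $X_\Delta$ we use the hyperplane that cuts out the toric
boundary. The common zeros are then the curves
\begin{equation}
  \label{equation:curves}
  u\longmapsto\prod_{\zeta^d=1}(u-\zeta)^{s_\zeta}\in N\otimes\bC^\times,
  \qquad s_\zeta\in S,\quad\sum_\zeta s_\zeta=0,
\end{equation}
and the number of such tuples $(s_\zeta)$ is $[W_\Delta^d]_0$. These curves avoid
the singularities and are transversal zeros, so the count is the same on nearby
varieties.

\paragraph{On earlier work}
The proof in \cite{BGM-sympl}, whose framework is credited there to Bondal and
Galkin, starts from Manon's toric degeneration \cite{Manon-rings,Manon-blocks}. It
constructs a Lagrangian torus by symplectic parallel transport and proves that it
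is monotone. It then computes the disk potential of this torus by extending a
theorem of Nishinou--Nohara--Ueda \cite{NNU}, and passes from disks to spheres by
a theorem of Tonkonog \cite{Tonkonog}. We keep the degeneration and replace these
four steps by the argument of Section~\ref{section:curves}. The statements of
\cite{BGM-sympl} about the tori themselves are neither used nor reproved.

Theorem~\ref{theorem:terminal} is a form of a conjecture of Batyrev
\cite{Batyrev}, which Galkin and Mikhalkin \cite{GM} obtain from a study of
holomorphic disks. What we contribute is the direct proof. Algebraic analogues of
Tonkonog's theorem are due to Mandel \cite{Mandel} and Johnston \cite{Johnston}.
They also interpret $d!\,p_d$ as a number of rational curves meeting an
anticanonical divisor at $d$ prescribed points of the domain. They use
logarithmic Gromov--Witten theory, and to apply their results here one would
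still have to find a suitable divisor on $\odd$ and compute its theta functions.

Our sections of $\bL^{\otimes k}$ are in the spirit of Kapranov's description of
$\psi$ on $\Mbar_{0,n}$ \cite{Kapranov} and of the Lyashko--Looijenga map in
\cite{ELSV}. Replacing a rational tail by a multiple point goes back to Givental
\cite{Givental}. The two combinatorial facts we need are due to Belmans, Galkin
and Mukhopadhyay: the mutation identity in Lemma~\ref{lemma:bridges} is from
\cite[\S2.2]{BGM-tqft}, and Lemma~\ref{lemma:terminal} is from
\cite[Appendix~A]{BGM-sympl}. We prove both.

Apart from Manon's degeneration (Theorem~\ref{theorem:manon}), which is a
statement about coordinate rings, we quote only foundational facts. These are
properness and deformation theory of stable maps \cite{FP,Kollar}, the equality
of the virtual and the usual fundamental class on the unobstructed locus, and
deformation invariance of Gromov--Witten invariants \cite{BF,LT}.

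\section{Graph potentials and toric degenerations}
\label{section:toric}

In this section we reduce to graphs without bridges (separating edges), and show
that for those the toric variety of the Newton polytope is a limit of moduli
spaces in the Hilbert scheme.

\subsection{Removing bridges}

\begin{lemma}
  \label{lemma:bridges}
  Suppose that $(\gamma,c)$ has an odd number of colored vertices. Then there is
  a trivalent graph of the same genus, with no bridges and exactly one colored
  vertex, whose potential has the same classical period.
\end{lemma}

\begin{proof}
  Inverting the variable of an edge that is not a loop switches the colors of its
  two ends and preserves constant terms. By doing this along paths we can arrange
  that exactly one vertex, of our choice, is colored.

  Suppose that $\gamma$ has a bridge. Choose a bridge $e$ and a component of
  $\gamma\setminus e$ with as few vertices as possible. Then this component
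  contains no bridge of $\gamma$. Let $v$ be the end of $e$ lying in it, let $v'$
  be the other end, and make $v$ the colored vertex. Let $h_1,h_2$ be the
  remaining half-edges at $v$, and $h_3,h_4$ those at $v'$. Define $\gamma'$ by
  attaching $h_2$ to $v'$ and $h_3$ to $v$ instead.

  Contracting $e$ in $\gamma$ or in $\gamma'$ gives the same graph. So $\gamma'$
  is connected of genus $g$, and away from $e$ it has the same bridges as
  $\gamma$. There is a cycle of $\gamma$ through $h_1$. It cannot use $e$, so it
  uses $h_2$, and in $\gamma'$ it becomes a path from $v$ to $v'$ avoiding $e$.
  Hence $\gamma'$ has one bridge fewer, and by induction it suffices to show that
  the period has not changed.

  Let $y_i$ be the variable of the edge containing $h_i$. Then
  $W_{\gamma,c}=x_eF+x_e^{-1}G+H$, where $H$ is the contribution of the vertices
  other than $v,v'$, and
  \[
    F=\frac{y_1}{y_2}+\frac{y_2}{y_1}+y_3y_4+\frac{1}{y_3y_4},
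    \qquad
    G=y_1y_2+\frac{1}{y_1y_2}+\frac{y_3}{y_4}+\frac{y_4}{y_3}.
  \]
  The part of $W_{\gamma,c}^d$ of degree zero in $x_e$ is a universal polynomial
  in $FG$ and $H$. Passing to $\gamma'$ preserves $H$ and exchanges $y_2$ with
  $y_3$ in the formulas for $F$ and $G$. This does not affect
  \[
    FG=\sum_{i=1}^4\bigl(y_i^2+y_i^{-2}\bigr)
    +\sum_{\substack{\epsilon\in\{\pm1\}^4\\
    \epsilon_1\epsilon_2\epsilon_3\epsilon_4=1}}
    y_1^{\epsilon_1}y_2^{\epsilon_2}y_3^{\epsilon_3}y_4^{\epsilon_4}.
    \qedhere
  \]
\end{proof}

For the rest of this section $\gamma$ has no bridges, hence no loops, and has a
single colored vertex $v_0$. Let $S\subset\bZ^E$ be the set of exponents of
$W_{\gamma,c}$, let $N$ be the lattice generated by $S$, and let $\Delta$ be the
convex hull of $S$. By Lemma~\ref{lemma:terminal} the lattice $N$ has full rank,
$\Delta$ is terminal with vertex set $S$, and $W_\Delta=W_{\gamma,c}$. We use the
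notation $M$, $P$, $m$ and $X_\Delta$ from the introduction.

\subsection{The degeneration}
\label{subsection:manon}
Let $\Gamma$ be obtained from $\gamma$ by subdividing an edge $e_0$ at $v_0$ and
attaching a leaf to the new vertex. An assignment of real weights to the edges of
$\Gamma$ is \emph{admissible of level $\ell$} if at every trivalent vertex, with
weights $\lambda_1,\lambda_2,\lambda_3$, the four numbers
\begin{equation}
  \label{equation:admissible}
  \ell-\frac{\lambda_1+\lambda_2+\lambda_3}{2},\quad
  \frac{-\lambda_1+\lambda_2+\lambda_3}{2},\quad
  \frac{\lambda_1-\lambda_2+\lambda_3}{2},\quad
  \frac{\lambda_1+\lambda_2-\lambda_3}{2}
\end{equation}
are non-negative integers. Equivalently, the $\lambda_i$ are non-negative integers
that satisfy the triangle inequalities and whose sum is even and at most $2\ell$.
Let $Q_\Gamma$ be the graded semigroup whose elements of degree $k$ are the
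admissible weightings of level $4k$ with weight $4k$ on the leaf.

\begin{theorem}[Manon]
  \label{theorem:manon}
  There is a sheaf $\cR=\bigoplus_{k\geq0}\cR_k$ of graded commutative algebras
  on $\Mbar_{g,1}$, with each $\cR_k$ a vector bundle, such that:
  \begin{enumerate}
    \item its fiber at a smooth pointed curve $C$ is the anticanonical ring of
      $\odd$;
    \item if $R_\Gamma$ is its fiber at the stable curve with dual graph
      $\Gamma$, then there is a flat family of graded algebras over $\bA^1$ with
      fiber $\bC[Q_\Gamma]$ at the origin and $R_\Gamma$ at all other points.
  \end{enumerate}
\end{theorem}

This is \cite[Theorem~1.2]{Manon-rings}, in the two steps given in its proof; see
also \cite[Theorem~1.3 and \S1.1]{Manon-blocks}. The bundle $\cR_k$ is that of
$\mathfrak{sl}_2$ conformal blocks of level $4k$ and weight $4k$. Manon describes
the ring in (1) by sections on the stack of quasi-parabolic bundles. The Hecke
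correspondence identifies it with $\bigoplus_k\HH^0(\odd,\Theta^{\otimes 2k})$
\cite[Theorem~9.4]{BL}, where $\Theta$ is the ample generator of the Picard group,
and $\Theta^{\otimes2}$ is the anticanonical bundle \cite{Ramanan}.

\begin{lemma}
  \label{lemma:semigroup}
  There is a graded isomorphism
  $\bC[Q_\Gamma]\cong\bigoplus_{k\geq0}\bC[kP\cap M]$.
\end{lemma}

\begin{proof}
  Let $\lambda',\lambda''$ be the weights of the two halves of $e_0$, with
  $\lambda'$ next to $v_0$. In degree $k$, admissibility at the new vertex says
  that $\lambda'+\lambda''=4k$ and $\lambda',\lambda''\in\bZ_{\geq0}$. The second
  condition already follows from admissibility at the neighboring vertices. The
  weightings satisfying the first are parametrized by $a\in\bR^E$, through
  \[
    \lambda'=2k+2a_{e_0},\qquad
    \lambda''=2k-2a_{e_0},\qquad
    \lambda_e=2k-2a_e\quad(e\neq e_0).
  \]
  At a vertex $v$ of $\gamma$ the numbers \eqref{equation:admissible} become
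  $k+\langle a,s\rangle$, where $s$ runs over the four exponents of $W_v$. As $S$
  generates $N$, all of these are non-negative integers if and only if
  $a\in kP\cap M$. The parametrization is linear in $(k,a)$, so it is an
  isomorphism of graded semigroups.
\end{proof}

\begin{corollary}
  \label{corollary:closure}
  Every Zariski open neighborhood of $[X_\Delta]$ in $\Hilb$ contains a variety
  $X\cong\odd$, for some curve $C$ of genus $g$, with
  $\cO_X(1)\cong\cO_X(-mK_X)$.
\end{corollary}

\begin{proof}
  Let $Y\subseteq\Hilb$ be the closure of the set of such $X$. It is invariant
  under $\mathrm{PGL}_{r+1}$, and we must show that it contains $[X_\Delta]$.

  Consider a graded algebra $\cA$ on a smooth pointed curve $(D,0)$, whose graded
  pieces are vector bundles, with $\cA_1$ trivial of rank $r+1$. Suppose that the
  fiber at $0$ is generated in degree one. The subalgebra $\cA'$ generated by
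  $\cA_1$ is torsion-free, hence flat, so $\Proj\cA'$ defines a morphism
  $D\to\Hilb$. By Nakayama's lemma each $\cA_k/\cA'_k$ is supported on a finite
  subset of $D\setminus\{0\}$. Thus $\cA'$ and $\cA$ have the same fiber at $0$
  and at a very general point. It follows that the very general fiber of $\cA$ is
  generated in degree one, and that if its $\Proj$ lies in $Y$ then so does that
  of the fiber at $0$.

  Apply this to the $m$th Veronese subalgebra of the family in
  Theorem~\ref{theorem:manon}(2), using Lemma~\ref{lemma:semigroup}. We find that
  $R_\Gamma^{(m)}$ is generated in degree one, and that it suffices to show that
  $\Proj R_\Gamma^{(m)}$ lies in $Y$. This follows by applying the same
  observation to the pullback of $\cR^{(m)}$ to a one-parameter smoothing of the
  stable curve.
\end{proof}

\section{Rational curves and power sums}
\label{section:curves}

We now prove Theorem~\ref{theorem:terminal}, so $\Delta$ is any terminal polytope
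and $d\geq2$. The homogeneous coordinates $\sigma_a$ of $\bP^r$ are indexed by
$a\in mP\cap M$. Put $\sigma:=\sigma_0$. On $X_\Delta$ the ratio $\sigma_a/\sigma$
is the character $\chi^a$, the divisor of $\sigma$ is $m$ times the toric
boundary, and its complement is the torus $T=N\otimes\bC^\times$.

Let $B$ be the scheme of pairs $(X,x)$ with $[X]\in\Hilb$, $x\in X$ and
$\sigma(x)\neq0$. It is open in the universal family, so it is flat over $\Hilb$.
We denote the point $(X_\Delta,1)$ by $0\in B$. Let
\[
  \cK\longrightarrow B
\]
be the stack whose fiber over $(X,x)$ consists of the one-pointed genus zero
stable maps $f\colon(\Sigma,q)\to(X,x)$ with $\deg f^*\cO(1)=md$. It is a closed
substack of $\Mbar_{0,1}(\bP^r,md)\times B$, so it is a Deligne--Mumford stack,
proper over $B$.

\subsection{Sections of powers of the cotangent line}
For a stable map in $\cK$, let $\Sigma_0$ be the component containing $q$. The
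rest of $\Sigma$ is a disjoint union of trees $\Sigma_y$, attached at distinct
points $y\in\Sigma_0\setminus\{q\}$, which we call \emph{tails}. By stability
$f^*\cO(1)$ has positive degree on each tail. Define the \emph{weight} of a point
$y\in\Sigma_0\setminus\{q\}$ as
\begin{equation}
  w_y:=\frac1m\Bigl(\ord_y\bigl(f^*\sigma|_{\Sigma_0}\bigr)
  +\deg f^*\cO(1)|_{\Sigma_y}\Bigr),
\end{equation}
where the second term is zero if there is no tail at $y$. The order is finite
because $\sigma(f(q))\neq0$, and $\sum_yw_y=d$.

A non-constant element $u\in\HH^0(\Sigma,\cO(q))$ is the same as an affine
coordinate on $\Sigma_0\setminus\{q\}$, extended by a constant on each tail. We
call it \emph{centered} if $\sum_yw_yu(y)=0$. A centered coordinate is determined
by its polar part in $\cO(q)|_q=\bL^\vee$.

\begin{lemma}
  \label{lemma:sections}
  For each $k\geq2$ there is a section $\tau_k$ of $\bL^{\otimes k}$ on $\cK$
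  whose value at a stable map, evaluated on the polar part of a centered
  coordinate $u$, is $\sum_yw_yu(y)^k$.
\end{lemma}

\begin{proof}
  We realize the power sum as a trace. Let $\pi$ be the universal curve and let
  $\cF:=f^*\cO(1)$. On each fiber $\cF$ is globally generated, so it has no
  $\HH^1$. Hence $\pi_*\cF$ is a vector bundle of rank $md+1$ that commutes with
  base change. Since $\sigma$ does not vanish at $q$,
  \[
    \pi_*\cF=\cV\oplus\cO\cdot f^*\sigma,\qquad\cV:=\pi_*\bigl(\cF(-q)\bigr).
  \]
  For a local section $u$ of $\pi_*\cO(q)$, let $A_u\colon\cV\to\pi_*\cF\to\cV$ be
  multiplication by $u$ followed by the projection. It is linear in $u$, and $A_1$
  is the identity. So the condition $\tr A_u=0$ splits the exact sequence
  \[
    0\to\cO\to\pi_*\cO(q)\to\bL^\vee\to0 .
  \]
  Through this splitting, $u\mapsto\frac1m\tr(A_u^k)$ is a section $\tau_k$ of
  $\bL^{\otimes k}$.

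  It remains to check that $\tr(A_u^k)=m\sum_yw_yu(y)^k$ for every stable map,
  every coordinate $u$ and every $k\geq1$. Consider the exact sequence
  \[
    0\to\bigoplus_{\text{tails}}\HH^0(\Sigma_y,\cF(-y))
    \to\HH^0(\Sigma,\cF(-q))\to\HH^0(\Sigma_0,\cF(-q))\to0 .
  \]
  The summand of the tail at $y$ has dimension $\deg\cF|_{\Sigma_y}$, and $A_u$
  acts on it by the scalar $u(y)$. Sections of $\cF|_{\Sigma_0}$ are polynomials
  in $u$ of degree at most $\deg\cF|_{\Sigma_0}$, and $f^*\sigma$ has exactly this
  degree. So the quotient is $\bC[u]/(f^*\sigma)$, with $A_u$ acting as
  multiplication by $u$. Altogether the eigenvalues of $A_u$ are the numbers
  $u(y)$, with multiplicities $mw_y$.
\end{proof}

Let $Z\subseteq\cK$ be the zero locus of $(\tau_2,\ldots,\tau_{d-1})$; for $d=2$
this means $Z=\cK$. It is proper over $B$. We write $\cK_b$ and $Z_b$ for the
fibers over $b\in B$.

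\subsection{The zeros on the toric variety}
\label{subsection:zeros}
We recall the standard description of a map $f\colon\bP^1\to X_\Delta$ whose image
meets $T$. For $y\in\bP^1$ define $n_y\in N$ by
$\langle a,n_y\rangle=\ord_yf^*\chi^a$. Then $\sum_yn_y=0$, and if $f$ is not
constant at least two of the $n_y$ are non-zero. The sections $f^*\sigma_a$ have no
common zero, so by polar duality
\begin{equation}
  \label{equation:order}
  \frac1m\ord_yf^*\sigma=-\min_{a\in P}\langle a,n_y\rangle
  =\min\{t\geq0\mid n_y\in t\Delta\}.
\end{equation}
Because $\Delta$ is terminal, \emph{this number is at least $1$ when $n_y\neq0$,
with equality if and only if $n_y\in S$}. If $f(\infty)=1$ then
\begin{equation}
  \label{equation:product}
  f(u)=\prod_{y\in\bC}(u-y)^{n_y}.
\end{equation}
Conversely, this formula defines such a map for any finitely supported family
$(n_y)$ with sum zero.

\begin{proposition}
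  \label{proposition:zeros}
  The points of $Z_0$ are the maps \eqref{equation:curves}, with domain $\bP^1$
  and $q=\infty$. Moreover
  \[
    \sum_{f\in Z_0}\frac1{\#\Aut(f)}=\frac1d\,[W_\Delta^d]_0 .
  \]
\end{proposition}

\begin{proof}
  First take any stable map in $\cK_0$. If there is a tail at $y$, then $w_y>1$.
  Indeed, if $f(y)\notin T$, then $\Sigma_0$ contributes at least $1$ to $w_y$ by
  \eqref{equation:order}, and the tail has positive degree. If $f(y)\in T$, then
  some non-constant component of the tail passes through $f(y)$, and by
  \eqref{equation:order} this component alone contributes at least $2$. Hence
  every non-zero weight is at least $1$, and $w_y=1$ if and only if there is no
  tail at $y$ and $n_y\in S$. Furthermore, at least two points have non-zero
  weight. This was noted above when $f|_{\Sigma_0}$ is not constant, and otherwise
  it follows from stability.

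  Now suppose that the map lies in $Z_0$, and let $u$ be a centered coordinate.
  Then
  \begin{equation}
    \label{equation:power-sums}
    \sum_yw_yu(y)^k=0\qquad(1\leq k\leq d-1).
  \end{equation}
  Let $j$ be the number of points with $w_y\neq0$ and $u(y)\neq0$. We have just
  seen that $j\geq1$. If $j\leq d-1$, the first $j$ equations contradict the
  non-vanishing of the Vandermonde determinant. So $j\geq d$. The non-zero weights
  are at least $1$ and add up to $d$, so there are exactly $d$ of them, all equal
  to $1$. Thus there are no tails, and $n_y\in S$ at each of these $d$ points.

  By \eqref{equation:power-sums} and Newton's identities, the $d$ values $u(y)$ are
  the $d$th roots of a non-zero number. So there are exactly $d$ centered
  coordinates for which they are the $d$th roots of unity. In each of these, $f$
  has the form \eqref{equation:curves} by \eqref{equation:product}. Conversely,
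  every map \eqref{equation:curves} lies in $\cK_0$ and satisfies
  \eqref{equation:power-sums}.

  The group $\Aut(f)$ acts freely on the $d$ coordinates, and two of them give the
  same tuple $(s_\zeta)$ exactly when they lie in one orbit. So $f$ accounts for
  $d/\#\Aut(f)$ of the $[W_\Delta^d]_0$ tuples.
\end{proof}

\subsection{Deforming the zeros}
Call a point $f\colon(\Sigma,q)\to(X,x)$ of $Z$ \emph{regular} if
\begin{enumerate}
  \item $\Sigma$ is irreducible, $X$ is smooth along $f(\Sigma)$, and
    $\HH^1(\Sigma,f^*\mathrm{T}_X(-q))=0$;
  \item the morphism $Z\to B$ is \'etale at $f$.
\end{enumerate}
Both conditions are open on $Z$.

\begin{proposition}
  \label{proposition:regular}
  Every point of $Z_0$ is regular.
\end{proposition}

\begin{proof}
  Let $f$ be as in \eqref{equation:curves}. It sends each $\zeta$ into the affine
  chart of the ray through $s_\zeta$, which is smooth, and all other points into
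  $T$. So $f^*\mathrm{T}_{X_\Delta}$ is a vector bundle, of degree $d$. The vector
  fields of the torus action generate it at a general point, so it is a sum of
  line bundles of non-negative degree. Therefore
  $f^*\mathrm{T}_{X_\Delta}(-\infty)$ has $h^1=0$ and $h^0=d$. This proves (1).

  The universal family over $B$ is flat, so it is smooth over $B$ along the image
  of $f$. By \cite[Theorem~II.1.7]{Kollar} the $B$-scheme $H$ of pointed maps
  $(\bP^1,\infty)\to(X,x)$ of degree $md$ is then smooth over $B$ at $f$, of
  relative dimension $d$. The open substack of $\cK$ where the domain is
  irreducible is the quotient of $H$ by the two-dimensional group
  $\Aut(\bP^1,\infty)$.

  Replace the roots of unity in \eqref{equation:curves} by nearby points
  $y_1,\ldots,y_d$, keeping the exponents. This gives an injective holomorphic map
  from an open subset of $\bC^d$ to the fiber $H_0$, which is a $d$-dimensional
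  manifold near $f$. So the $y_i$ are local coordinates on $H_0$. By
  Lemma~\ref{lemma:sections} the equations of $Z$ restrict to
  \[
    \sum_{i=1}^d(y_i-\bar y)^k=0\quad(2\leq k\leq d-1),
    \qquad\bar y:=\frac1d\sum_{i=1}^dy_i .
  \]
  At the roots of unity their differentials are
  $k\sum_iy_i^{k-1}\,\mathrm{d}y_i$, which are linearly independent, again by
  Vandermonde. Hence $Z\to B$ is smooth at $f$ of relative dimension
  $d-(d-2)-2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:terminal}]
  Since $Z\to B$ is proper, Proposition~\ref{proposition:regular} gives a
  connected open neighborhood $B'$ of $0$ over which all points of $Z$ are regular.
  Over $B'$ the stack $Z$ is proper and \'etale. So
  $\deg Z_b=\sum_{f\in Z_b}1/\#\Aut(f)$ does not depend on $b\in B'$, and it equals
  $[W_\Delta^d]_0/d$ by Proposition~\ref{proposition:zeros}. Let $U$ be the image
  of $B'$ in $\Hilb$, which is open by flatness.

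  Let $X$ be a smooth variety in $U$ with $\cO_X(1)\cong\cO_X(-mK_X)$, and choose
  $b=(X,x)\in B'$. Then $\cK_b$ is the fiber of $\ev$ over $x$ in the union of the
  $\Mbar_{0,1}(X,\beta)$ with $-K_X\cdot\beta=d$. Thus $p_d(X)$ is the integral of
  $\psi^{d-2}$ against the Gysin pullback $[\cK_b]^{\mathrm{vir}}$ of the virtual
  class to this fiber. The bundle $\bigoplus_{k=2}^{d-1}\bL^{\otimes k}$ has top
  Chern class $(d-1)!\,\psi^{d-2}$, and it has a section with zero locus $Z_b$. The
  integral of this class can therefore be computed on any open neighborhood of
  $Z_b$ \cite[\S14.1]{Fulton}.

  By condition (1), near $Z_b$ the space of stable maps is unobstructed and $\ev$
  is smooth. So there $\cK_b$ is smooth of dimension $d-2$, and
  $[\cK_b]^{\mathrm{vir}}$ is its fundamental class. By condition (2) the zeros of
  the section are isolated and reduced. We conclude that
  \[
    (d-1)!\,p_d(X)=\deg Z_b=\frac1d\,[W_\Delta^d]_0 .\qedhere
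  \]
\end{proof}

\section{The quantum period of the moduli space}
\label{section:periods}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  Every monomial of a graph potential has odd total degree, so
  $[W_{\gamma,c}]_0=0$. This settles $d=1$, and $d=0$ is trivial. Let $d\geq2$.

  By Lemma~\ref{lemma:bridges} we may assume that $\gamma$ has no bridges and one
  colored vertex. By Lemma~\ref{lemma:terminal} we then have
  $W_{\gamma,c}=W_\Delta$ with $\Delta$ terminal. By
  Corollary~\ref{corollary:closure}, the neighborhood $U$ of
  Theorem~\ref{theorem:terminal} contains the moduli space of some curve $C$ of
  genus $g$, embedded by $-mK$. For this curve,
  \[
    d!\,p_d(\odd)=[W_{\gamma,c}^d]_0 .
  \]
  The left-hand side depends only on $g$ and $d$. Indeed, tensoring with line
  bundles identifies the moduli spaces for different $\cL$ of odd degree, and these
  spaces form a smooth projective family over the connected stack
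  $\mathcal{M}_{g,1}$, so they have the same Gromov--Witten invariants.
\end{proof}

\begin{example}
  For $g=2$ the graph without bridges has two vertices joined by three edges. With
  one colored vertex its potential is $\prod_{i=1}^3(x_i+x_i^{-1})$, so
  $(2k)!\,p_{2k}=\binom{2k}{k}^3$. Here $\odd$ is an intersection of two quadrics
  in $\bP^5$, and we recover its known quantum period $p_{2k}=(2k)!^2/k!^6$
  \cite[\S6]{CCGK}.
\end{example}

\appendix
\section{Lattice points of the Newton polytope}

\begin{lemma}
  \label{lemma:terminal}
  Let $(\gamma,c)$ have no bridges and exactly one colored vertex. Let
  $S\subset\bZ^E$ be the set of exponents of $W_{\gamma,c}$, and let $N$ be the
  lattice it generates. Then $N$ has full rank, the convex hull $\Delta$ of $S$ is
  terminal with vertex set $S$, and $W_{\gamma,c}=W_\Delta$.
\end{lemma}

\begin{proof}
  There are no loops, since the third edge at the vertex of a loop is a bridge. So
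  each element of $S$ has three entries $\pm1$, on the edges at one vertex, and
  its other entries vanish. In particular $S$ lies on a sphere, so it is the vertex
  set of $\Delta$. The four exponents of $W_v$ span a tetrahedron centered at the
  origin in the corresponding coordinate $3$-space. Hence $N$ has full rank and the
  origin is interior to $\Delta$.

  Two vertices can only share a monomial if they share all three edges. They are
  then the only vertices, so they have different colors, and they share no monomial
  by \eqref{equation:potential}. Thus all coefficients of $W_{\gamma,c}$ are $1$,
  and $W_{\gamma,c}=W_\Delta$.

  A cycle uses zero or two of the edges at each vertex, so the entries of any
  element of $N$ have even sum along each cycle. Every edge lies on a cycle, so $N$
  contains no standard basis vector of $\bZ^E$.

  Finally let $n\in\Delta\cap N$ be non-zero. Write it as a convex combination of
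  elements of $S$, and let $s$ be one that occurs with positive coefficient. As
  $\Delta\subseteq[-1,1]^E$, every non-zero entry of $n$ is $\pm1$ and agrees with
  the corresponding entry of $s$. So $n$ and $s-n$ are elements of $N$ that divide
  the three non-zero entries of $s$ between them. Neither has exactly one of these
  entries, by the previous paragraph. Hence $n=s$.
\end{proof}

\end{document}
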